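\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\la}{\longrightarrow}
\newcommand{\sheaf}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Canonical flops that do not deform\\ and smooth curves that cannot be extracted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the flop of a canonical 3-fold need not deform with the 3-fold, which answers a question of Tziolas. In fact there are two $\Q$-factorial Calabi--Yau 3-folds, related by a flop, only one of which is smoothable. We also deform a 3-fold quotient singularity to a singularity carrying a Weil divisor $D$ with no $D$-minimal model. Finally, we find a family of smooth curves $\Gamma_\lambda$, $\lambda\in\C^*$, in a Gorenstein terminal 3-fold, such that the divisorial extraction of $\Gamma_\lambda$ exists exactly when $\lambda$ is a root of unity.
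\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $D$ be a Weil divisor on a normal variety $X$. A $D$-minimal model of $X$ is a small modification on which $D$ becomes $\Q$-Cartier and relatively ample. Flips and flops are the basic examples. These models exist for canonical 3-folds by~\cite{Kaw88}, and for klt pairs of any dimension by~\cite{BCHM}.

The first part of this paper concerns their behaviour under deformation. Koll\'ar and Mori~\cite{KM92} proved that flips and flops of terminal 3-folds can be carried out in families. De Fernex and Hacon~\cite{dFH} obtained extension theorems in every dimension. They apply to a $D$-flop when the pair formed with a small multiple of $D$ is canonical, which fails if $D$ contains the centre of a crepant divisor.

Tziolas~\cite{Tzi05} asked whether flops of \emph{canonical} 3-folds form families, as a step towards running the minimal model program in such families. He proved that they do if the number of crepant divisors is constant, or if the base of the flopping contraction has only hypersurface double points. He expected a negative answer in general. His counterexample for $D$-minimal models does not decide this, because for a flop one is given that the $(-D)$-minimal models do form a family.

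Theorem~\ref{flops} settles the question. Canonical flops do not form families, and they do not even preserve smoothability. The failure occurs over a hypersurface triple point, so Tziolas's condition on the multiplicity is optimal. It also occurs when the 3-fold being flopped has only $cA$ points, so the theorem of Koll\'ar and Mori does not extend to non-isolated cDV singularities. Proposition~\ref{ruled} gives a sufficient condition for a flop to deform that allows the number of crepant divisors to drop.

For canonical singularities the $D$-minimal models of the nearby fibres at least exist, since those fibres are canonical~\cite{Kaw99}. For log terminal singularities, the nearby fibres are known to be log terminal in dimension two~\cite{EV}, and in any dimension provided that they are $\Q$-Gorenstein~\cite{ST}. Theorem~\ref{klt} shows that without this proviso they need not be klt for any boundary, and their $D$-minimal models need not exist.

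The second part concerns divisorial contractions onto a smooth curve $\Gamma$ in a Gorenstein terminal 3-fold. If the general hyperplane section through $\Gamma$ is Du Val, then $\Gamma$ has an extraction with canonical singularities~\cite{Tzi03}. The terminal ones were studied in~\cite{Tzi03,Tzi05} and are classified in~\cite{CCC}. Theorem~\ref{curves} shows that without the Du Val hypothesis there may be no extraction, whatever singularities are allowed. Moreover, existence is not a constructible condition on $\Gamma$.

The constructions use familiar ingredients. The small modifications of the cone over a del Pezzo surface of degree 7 appear in~\cite{MS}. The smoothability of the singularities involved is known from~\cite{Alt,Gro}. The 4-fold flop behind our first example is the one of Matsuki~\cite{Mat}. Our proofs that an algebra is not finitely generated follow Zariski~\cite{Zar}. Non-Noetherian symbolic Rees algebras of \emph{singular} curves in a smooth 3-fold were found in~\cite{Rob,GNW}, and the translation into a question on a blown up surface is due to Cutkosky~\cite{Cut}.

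Our main results are counterexamples. We do not classify the flops that deform, or the smooth curves that can be extracted.

\section{Notation and conventions}

We work over $\C$ and follow the terminology of~\cite{KM98}. A birational morphism is \emph{small} if its exceptional set has codimension at least two.

\begin{definition}
The \emph{$D$-minimal model} of $X$ is a small projective birational morphism $Y\la X$, with $Y$ normal, such that the birational transform of $D$ is $\Q$-Cartier and ample over $X$.
\end{definition}

It is unique. It exists if and only if $R(X,D)=\bigoplus_{m\ge0}\sheaf_X(mD)$ is finitely generated~\cite[Lemma 6.2]{KM98}. This holds whenever $(X,\Delta)$ is klt for some boundary $\Delta$~\cite{BCHM}. If $K_X$ is $\Q$-Cartier and $D$ is not, then the $(-D)$-minimal model is a \emph{flopping contraction} and the $D$-minimal model is its \emph{flop}.

Throughout, $0\in T$ is a smooth pointed curve, which we shrink when necessary. Families $X/T$ are flat. If $X_0$ is canonical, then $X$ and the pair $(X,X_0)$ are canonical near $X_0$~\cite{Kaw99}.

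The \emph{cone} over a del Pezzo surface $S$ is $\operatorname{Spec}\bigoplus_m H^0(S,-mK_S)$. It is Gorenstein and canonical. A \emph{line} on $S$ is a $(-1)$-curve. A \emph{Calabi--Yau 3-fold} is a projective 3-fold with canonical singularities, $K\sim0$ and $h^1(\sheaf)=0$.

\begin{definition}
Let $\Gamma$ be an irreducible curve in a normal 3-fold $X$, not contained in $\operatorname{Sing}X$. An \emph{extraction} of $\Gamma$ is a projective birational morphism $f\colon Y\la X$, with $Y$ normal, such that
\begin{enumerate}
\item $f$ is the blow up of $\Gamma$ over the generic point of $\Gamma$;
\item $f$ has exactly one exceptional divisor $E$, and $-E$ is $\Q$-Cartier and $f$-ample.
\end{enumerate}
\end{definition}

In this situation $f_*\sheaf_Y(-bE)$ is the symbolic power $I_\Gamma^{(b)}$. By the argument of~\cite[Lemma 6.2]{KM98}, an extraction exists if and only if $\bigoplus_b I_\Gamma^{(b)}$ is finitely generated. It is then the Proj of this algebra. Every terminal divisorial contraction onto a curve is an extraction.

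\section{Flops and $D$-minimal models in families}

Let $X/T$ be a family of canonical 3-folds and let $D$ be a Weil divisor on $X$ whose components dominate $T$. Let $f\colon Y\la X$ and $f^+\colon Y^+\la X$ be the $(-D)$-minimal and $D$-minimal models of the 4-fold $X$. Assume that $f_0\colon Y_0\la X_0$ is a flopping contraction, and write $Y_0'\la X_0$ for its flop. We call this a \emph{deformation of $f_0$}.

\medskip
\noindent\textbf{Problem}~\cite{Tzi05}\textbf{:} Does $Y_0'\la X_0$ extend to the family?
\medskip

We interpret the question as generously as possible.

\begin{definition}\label{def}
The flop \emph{deforms} if, possibly after a finite base change and after shrinking $X$ around $X_0$, there is a proper morphism $Y'\la X$, with $Y'$ flat over $T$, whose fibre over $0$ is $Y_0'\la X_0$.
\end{definition}

\begin{theorem}\label{flops}
In each of the following situations there is a flopping contraction $f_0\colon Y_0\la X_0$ of Gorenstein canonical 3-folds, and a deformation of $f_0$, such that the flop does not deform.
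\begin{enumerate}
\item $Y_0$ and $Y_0'$ are $\Q$-factorial Calabi--Yau 3-folds of Picard number two, each with one singular point. The fibres $Y_t$, $t\ne0$, are smooth, and $Y_0'$ has no smoothing.
\item $X_0$ is the cone over a smooth cubic surface. For $t\neq0$, $f_t$ is a small resolution of nine ordinary double points.
\item $Y_0$ has only $cA$ singularities, and $Y_t$ is smooth for $t\ne0$.
\end{enumerate}
\end{theorem}

The idea is to arrange that $f$ has fibres of dimension at most one, while $f^+$ contracts a surface to a point of $X_0$. Two lemmas show that this is enough. Some care is needed, because a divisor that is $\Q$-Cartier on a canonical central fibre need not be $\Q$-Cartier on the total space~\cite[Example 2.10]{Tzi05}.

\begin{lemma}\label{test}
Suppose that $Y_0'$ has isolated singularities and that $f^+$ contracts a surface to a point of $X_0$. Then the flop does not deform.
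\end{lemma}

\begin{proof}
Since $f^+$ is small, the pair $(Y^+,Y^+_0)$ is canonical. Hence $Y_0^+$ is normal~\cite[Proposition 5.51]{KM98}. A finite base change of $Y^+$ is therefore normal and small over the base change of $X$, so it is again the $D$-minimal model. We may thus ignore the base change in Definition~\ref{def}.

Suppose that $g\colon Y'\la X$ is as in that definition. We work near the central fibre, so $Y'$ is normal. By flatness and properness, $g$ is an isomorphism over every point of $X_0$ over which $g_0$ is one. Thus $g$ is birational and its exceptional set meets $Y_0'$ in a curve. In particular $g$ is small. Let $D'$ be the birational transform of $D$.

\smallskip
\noindent\textit{Claim:} $D'$ is $\Q$-Cartier.

The variety $Y'$ is smooth at the smooth points of $Y_0'$. Let $y\in Y_0'$ be a singular point. Let $A$ be the local ring of $Y'$ at $y$ and let $t$ be a parameter on $T$. Denote by $U$ and $U_0$ the punctured spectra of $A$ and $A/t$. Choose $m>0$ such that $mD_0'$ is Cartier, and let $M$ be the reflexive $A$-module defined by $mD'$. Then $M$ restricts to $\sheaf_{U_0}$ on $U_0$, which gives an exact sequence
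\[
0\la M\stackrel{t}{\la}M\la A/t\la H^1(U,M)\stackrel{t}{\la}H^1(U,M)\la H^1(U_0,\sheaf_{U_0}).
\]
The last group vanishes, because $A/t$ is Cohen--Macaulay of dimension three. Since $M$ is reflexive and $\dim A=4$, every non-maximal prime $\mathfrak p$ satisfies $\operatorname{depth}M_{\mathfrak p}+\dim A/\mathfrak p\ge3$. By Grothendieck's finiteness theorem~\cite[VIII]{SGA2}, the module $H^1(U,M)=H^2_y(M)$ is finitely generated. It vanishes by Nakayama's lemma. Hence $M/tM\cong A/t$, so $M$ is free. This proves the claim.
\smallskip

Now $D'$ is relatively ample on the central fibre, and therefore over a neighbourhood of $X_0$. By uniqueness, $Y'\cong Y^+$ there. This is impossible, since $g_0$ contracts no surface.
\end{proof}

\begin{lemma}\label{lines}
Let $X_0$ be the cone over a del Pezzo surface $S$. Let $G\subset X_0$ be the cone over a nonempty union of pairwise disjoint lines $L_i$. Then the $G$-minimal model of $X_0$ has only one singular point.
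\end{lemma}

\begin{proof}
Let $V\la X_0$ be the resolution given by the total space of $K_S$, with zero section $S$. Let $G_i\subset V$ be the preimage of $L_i$, and let $S\la S'$ be the contraction of the $L_i$. Each $L_i\subset V$ has normal bundle $\sheaf(-1)^{\oplus2}$. The pull back of an ample divisor on $S'$ defines a contraction of exactly these curves. The divisor $\sum G_j$ has degree $-1$ on each of them. So they can be flopped, which gives a smooth $V'$ projective over $X_0$.

The flop turns $S$ into $S'$. The surfaces $S$ and $G_i$ meet transversally along $L_i$, so their transforms are disjoint. Thus the transform of $\sum G_j$ is trivial on $S'$ and has degree one on each flopped curve. By the base point free theorem, it defines a morphism over $X_0$ that contracts $S'$ to a point and is an isomorphism elsewhere. The image is the $G$-minimal model.
\end{proof}

\subsection{Proof of Theorem~\ref{flops}}

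\noindent\textit{Case 1.} Grade $\C[y_1,y_2,y_3,u,x_1,x_2]$ by $\Z H\oplus\Z\ell$, setting
\[
\deg y_i=\ell,\qquad \deg u=H,\qquad \deg x_1=H-\ell,\qquad \deg x_2=H-2\ell .
\]
Let $P^+$ and $P$ be the toric 4-folds with this Cox ring and with irrelevant ideals
\[
(y_1,y_2,y_3)\cap(u,x_1,x_2)\qquad\text{and}\qquad (y_1,y_2,y_3,u)\cap(x_1,x_2)
\]
respectively. Then $P^+$ is a $\PP^2$-bundle over $\PP^2$, and both have anticanonical class $3H$. The class $H$ is base point free on both, and maps them onto a toric variety $\overline P$. These maps contract
\[
\Pi=\{x_1=x_2=0\}\cong\PP^2\subset P^+\qquad\text{and}\qquad C=\{y_1=y_2=y_3=0\}\cong\PP^1\subset P
\]
to the same point $o$, and are isomorphisms elsewhere. Over $\overline P$, the class $\ell$ is ample on $P^+$ and $-\ell$ is ample on $P$.

Let $F$ be a general form of degree $3H$ without the monomial $u^3$. Thus
\[
F=u^2\bigl(x_1a_1(y)+x_2a_2(y)\bigr)+(\text{terms of degree at least two in }x_1,x_2),
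\]
where $a_i$ is a general form of degree $i$. Let $X\subset\overline P\times T$, $Y\subset P\times T$ and $Y^+\subset P^+\times T$ be defined by $F+tu^3=0$. For $t\neq0$ their fibres are isomorphic and miss $o$. By Bertini's theorem these fibres are smooth after shrinking $T$, and so is $X_0\setminus\{o\}$.

The 3-fold $Y_0$ contains $C$, and is smooth at the points of $C$ where $x_1\ne0$. At the remaining point, $P$ is $\C^4/\pm1$ with coordinates $x_1,y_1,y_2,y_3$. There the equation of $Y_0$ begins with the nondegenerate quadratic form $x_1a_1+a_2$. So $Y_0$ has one singular point.

The varieties $X_0$, $Y_0$, $X$, $Y$ and $Y^+$ are Cohen--Macaulay and smooth in codimension one, hence normal. Taking $D$ in the class $\ell$, we see that $Y$ and $Y^+$ are the $(-D)$-minimal and $D$-minimal models of $X$. The morphism $f_0$ contracts only $C$, while $f^+$ contracts the surface $\Pi$.

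It remains to describe $Y_0'$. Let $\widehat P\la P^+$ be the blow up of $\Pi$, with exceptional divisor $E$. Then $\widehat P$ is a $\PP^1$-bundle over $B=\PP_{\PP^2}(\sheaf(1)\oplus\sheaf(2))$. The class $H-E$ is the pull back of the tautological class of $B$, which is ample. The class $H$ is base point free and positive on the fibres. Hence $-K_{\widehat P}=2H+(H-E)$ is ample, and so very ample.

The birational transform $V\subset\widehat P$ of $X_0$ is a general member of $|-K_{\widehat P}|$. It is a smooth Calabi--Yau 3-fold. By the Lefschetz theorem, $\operatorname{Pic}V$ has basis $H$, $\ell$ and $S=V\cap E$. The surface
\[
S=\{x_1a_1+x_2a_2=0\}\subset E\cong B
\]
is the blow up of $\PP^2$ at the two points $a_1=a_2=0$. Call the exceptional curves $e_1$ and $e_2$.

The morphism $V\la X_0$ is crepant and contracts only $S$. Thus $X_0$ is a Calabi--Yau 3-fold with $\operatorname{Cl}X_0=\Z H\oplus\Z\ell$. It follows that $Y_0$ and $Y_0'$ are $\Q$-factorial Calabi--Yau 3-folds of Picard number two.

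The morphism $V\la P^+$ contracts exactly $e_1$ and $e_2$. They have normal bundle $\sheaf(-1)^{\oplus2}$, and $S\cdot e_i=-1$. Flopping them gives a smooth projective 3-fold $V'$, in which $S$ becomes a plane $S'$ with normal bundle $\sheaf(-3)$. We have
\[
(3\ell+S)|_S=3\ell+K_S=e_1+e_2 .
\]
So the transform of $3\ell+S$ is trivial on $S'$ and has degree one on the two flopped curves. By the base point free theorem it contracts exactly $S'$ over $X_0$, and the image is the $D_0$-minimal model $Y_0'$.

Hence the only singularity of $Y_0'$ is a point of type $\frac13(1,1,1)$. It is rigid~\cite{Sch}, so $Y_0'$ has no smoothing. By Lemma~\ref{test} the flop does not deform.

\medskip
\noindent\textit{Case 2.} Let $\mathcal X=\{x_1x_2x_3=y_1y_2y_3\}\subset\C^6$. This is the toric 5-fold of the cone
\[
\sigma=\Bigl\{(a,b)\in\mathbb R^3_{\ge0}\times\mathbb R^3_{\ge0}\ :\ \textstyle\sum a_i=\sum b_i\Bigr\}
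\]
over a product of two triangles. Write $s=\sum a_i$. The rays $v_{ij}=(\epsilon_i,\epsilon_j)$, where the $\epsilon_i$ are the standard basis vectors, correspond to the divisors $D_{ij}=\{x_i=y_j=0\}$. Consider the convex functions
\[
\varphi=\sum_i\max(a_i-b_i,\,0)\qquad\text{and}\qquad \psi=\sum_i\max(a_i+b_i-s,\,0).
\]
Their domains of linearity define projective toric morphisms $\mathcal Y^+\la\mathcal X$ and $\mathcal Y\la\mathcal X$.

The six domains of $\varphi$ are spanned by $v_{11},v_{22},v_{33}$ together with either $v_{ij},v_{ik}$ or $v_{ji},v_{ki}$, where $\{i,j,k\}=\{1,2,3\}$. So $\mathcal Y^+\la\mathcal X$ is small. The cone spanned by the $v_{ii}$ meets the interior of $\sigma$, and no cone spanned by two rays does. Hence the fibre over the origin is a surface.

The domains of $\psi$ are $\sigma_i=\{a_i+b_i\ge s\}$, for $i=1,2,3$, and the closure $\sigma_0$ of their complement. The function $a_i+b_i-s$ takes the values $0,\pm1$ at the vertices of the product of triangles, and changes by at most one along an edge. So its zero set creates no new vertex. For $i\ne j$ in $\{1,2,3\}$, the cone $\sigma_i\cap\sigma_j$ is spanned by $v_{ij}$ and $v_{ji}$, and lies in the boundary of $\sigma$. Hence $\mathcal Y\la\mathcal X$ is small. Its fibre over the origin consists of three curves, one for each wall $\sigma_0\cap\sigma_i$.

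Evaluating $\varphi$ and $\psi$ on the rays shows that $\mathcal D=\sum_{i\ne j}D_{ij}$ is relatively ample on $\mathcal Y^+$, and that $\sum_iD_{ii}$ is relatively ample on $\mathcal Y$. The sum of these two divisors is the divisor of $x_1x_2x_3$.

The singular locus of $\mathcal X$ consists of nine planes, corresponding to the square faces. The transversal singularity at a general point of each is an ordinary double point. Each square contains either exactly one $v_{ii}$, or two of them in opposite corners. So both morphisms resolve these double points.

Let $X$ be a general hyperplane section of $\mathcal X$ through the origin. Put $D=\mathcal D|_X$, and let $t\colon X\la\C$ be a general linear form. Then $X_0$ is the cone over a smooth cubic surface $S$, and $X_t$ has nine ordinary double points for $t\ne0$.

Let $Y$ and $Y^+$ be the preimages of $X$ in $\mathcal Y$ and $\mathcal Y^+$. They are Cohen--Macaulay of pure dimension four, and their exceptional sets have dimension two. So they are normal, and they are the $(-D)$-minimal and $D$-minimal models of $X$. In the same way $Y_0$ is normal and small over $X_0$. The morphism $f^+$ contracts a surface to the origin.

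Finally, $-D_0$ is linearly equivalent to the cone over the three disjoint lines $L_i=\{x_i=y_i=0\}\subset S$. They lie on a smooth quadric. The residual intersection of this quadric with $S$ is a sum of three lines of the other ruling. These are distinct, because $(-2K_S-\sum L_i)^2=-3$. Thus $D_0$ is also equivalent to the cone over three disjoint lines. Lemmas~\ref{lines} and~\ref{test} show that the flop does not deform.

\medskip
\noindent\textit{Case 3.} Let $X\subset\C^2\otimes\C^2\otimes\C^2$ be the 4-fold of decomposable tensors, and let $t$ be a general linear form. Then $X_0$ is the cone over a del Pezzo surface $S\subset(\PP^1)^3$ of degree six, and $X_t$ is smooth for $t\ne0$. Let $\ell_1,\ell_2,\ell_3$ be the classes pulled back from the three factors. Their sum is trivial in $\operatorname{Cl}X$. For $D\sim\ell_2+\ell_3$, the two minimal models are
\begin{align*}
Y&=\{(p,v)\in\PP^1\times X\ :\ v\in p\otimes\C^2\otimes\C^2\},\\
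Y^+&=\{(q,r,v)\in\PP^1\times\PP^1\times X\ :\ v\in\C^2\otimes q\otimes r\}.
\end{align*}
Their fibres over the origin are $\PP^1$ and $\PP^1\times\PP^1$.

The fibres of $Y_0\la\PP^1$ are the cones over plane sections of a smooth quadric surface. So $Y_0$ is locally defined by a one parameter family of ternary quadratic forms, of rank at least two and generically of rank three. Hence $Y_0$ is normal with only $cA$ points, and $f_0$ is small.

The projection of $S$ to the last two factors contracts two disjoint lines $e$ and $e'$, and $2(\ell_2+\ell_3)|_S=-K_S+e+e'$. Thus $2D_0$ is equivalent to the cone over $e+e'$. Lemmas~\ref{lines} and~\ref{test} apply again. \hfill$\Box$

\medskip
The surface contracted by $f^+$ gives a special divisor over $Y$. This leads to a sufficient condition.

\begin{proposition}\label{ruled}
Let $f\colon Y\la X$ be a deformation of a flopping contraction of canonical 3-folds. Suppose that there is no birationally ruled divisor over $Y$ with discrepancy one and centre in the exceptional set of $f_0$. Then the flop deforms.
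\end{proposition}

\begin{proof}
As in Lemma~\ref{test}, $Y_0^+$ is normal. If it is small over $X_0$, then it is the flop. Otherwise it contains an exceptional surface $G$. The Cartier divisor $Y_0^+$ is smooth at the generic point of $G$, and therefore so is $Y^+$. Blowing up $G$ gives a ruled divisor with discrepancy one over $Y^+$. Both $f$ and $f^+$ are crepant, so it has discrepancy one over $Y$. It lies over the locus where $D$ is not $\Q$-Cartier, so its centre on $Y$ is in the exceptional set of $f_0$.
\end{proof}

\begin{example}
Suppose that the only singularities of the 4-fold $Y$ on the flopping curves are hypersurface triple points with smooth projectivized tangent cones. The divisors to be tested are then smooth cubic 3-folds. They are unirational and not rational~\cite{CG}, and hence not ruled. So the flop deforms, although $Y_0$ has a crepant divisor over each of these points.
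\end{example}

\subsection{Log terminal fibres}

If the central fibre is only log terminal, the members of the expected family may fail to exist.

\begin{theorem}\label{klt}
There is a family $X/T$ of normal affine 3-folds with the following properties.
\begin{enumerate}
\item $X_0$ is the cyclic quotient singularity $\frac1{72}(1,8,9)$.
\item For every $t\ne0$, $X_t$ has one singular point and carries a Weil divisor $D$ such that $R(X_t,D)$ is not finitely generated.
\end{enumerate}
In particular, for $t\neq0$ there is no boundary $\Delta$ such that $(X_t,\Delta)$ is klt at the singular point.
\end{theorem}

\begin{proof}
Let $x,y$ be affine coordinates on $\PP^2$. On the surface $y=tx^3$ in $\PP^2\times\C$, consider the nine sections $x=it$, for $i=1,\dots,9$. Blow them up one after the other, taking birational transforms at each step. This gives a smooth family of surfaces $S_t$. Let $\ell$ be the class of a line, let $e_i$ be the total exceptional classes, and put $L=9\ell-\sum e_i$.

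The surface $S_0$ is the blow up of nine infinitely near points on the line $y=0$. It is toric, with rays
\[
(1,0),\ (1,1),\ \dots,\ (1,9),\ (0,1),\ (-1,-1).
\]
The class $L$ has positive degree on the curves corresponding to $(1,0)$, $(1,9)$ and $(-1,-1)$, and degree zero on the others. These three rays define $\PP(1,8,9)$. Since $L^2=72$, the restriction $L|_{S_0}$ is the pull back of $\sheaf(72)$. In particular it is base point free, and $H^1(S_0,mL)=0$ for $m\ge0$.

By cohomology and base change, all sections of $mL|_{S_0}$ extend. Hence $L$ is relatively base point free over a neighbourhood $T$ of $0$. The spectrum $X$ of its relative section ring is flat and of finite type over $T$. Its central fibre is the spectrum of the 72nd Veronese subring of the coordinate ring of $\PP(1,8,9)$. This proves (1).

For $t\ne0$, $S_t$ is the blow up of nine distinct smooth points of a cuspidal cubic. Let $C\sim-K_{S_t}$ be the birational transform of the cubic. It is irreducible with $C^2=0$, and hence nef. It follows that $L=6\ell+C$ is ample and that $H^1(S_t,mL)=0$ for $m\ge0$. So $X_t$ is the cone over $(S_t,L)$.

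The coordinate $x$ identifies $\operatorname{Pic}^0C$ with the additive group $\C$. The bundle $\sheaf_C(C)$ corresponds to $-45t$, which is not torsion. Therefore $h^0(S_t,mC)=1$ for all $m\ge0$.

Let $D\subset X_t$ be the cone over $C$. Then
\[
R(X_t,D)=\bigoplus_{m\ge0}\ \bigoplus_{k\in\Z}H^0(S_t,mC+kL).
\]
The terms with $k<0$ vanish, since $C\cdot(mC+kL)=18k$. The terms with $k=0$ form a polynomial ring in one variable. If $R(X_t,D)$ were finitely generated, then the terms with $k=1$ would form a finite module over this ring. So $h^0(mC+L)$ would be bounded. But Riemann--Roch gives $h^0(mC+L)\ge18m+46$. This proves (2), and the last assertion follows from~\cite{BCHM}.
\end{proof}

\section{Divisorial contractions onto smooth curves}

Fix $n\ge7$ and put $d=n-2$. Let $X\subset\C^4$ be given by
\[
x^2-y^2z+2z^{d+1}+2w^{2d+2}=0 .
\]
Its only singularity is the origin, which is a $cD_n$ point. So $X$ is Gorenstein and terminal. For $\lambda\in\C^*$, the equations
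\[
x=(\lambda-\lambda^{-1})w^{d+1},\qquad y=(\lambda+\lambda^{-1})w^{d},\qquad z=w^2
\]
define a smooth curve $\Gamma_\lambda\subset X$ through the origin.

\begin{theorem}\label{curves}
The curve $\Gamma_\lambda$ has an extraction if and only if $\lambda$ is a root of unity. In that case, every set of homogeneous generators of $\bigoplus_b I_{\Gamma_\lambda}^{(b)}$ has a member whose degree $b$ is at least the order of $\lambda$.
\end{theorem}

\begin{proof}
Give $x,y,z,w$ the weights $d+1,d,2,1$. Let $R$ be the graded coordinate ring of $X$ and let $M=\operatorname{Proj}R$. This is a well formed quasi-smooth weighted hypersurface, so it has quotient singularities. If $L$ is the divisor $w=0$, then
\[
R_a=H^0(M,aL),\qquad L^2=\frac1d,\qquad K_M=-2L .
\]
The curve $\Gamma_\lambda$ corresponds to a smooth point $p$ in the chart $w=1$. Let $\widetilde M\la M$ be the blow up of $p$, with exceptional curve $G$. The symbolic Rees algebra of $\Gamma_\lambda$ is
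\[
A=\bigoplus_{a,b\ge0}A_{a,b},\qquad A_{a,b}=H^0(\widetilde M,aL-bG).
\]

The curve $z=w^2$ on $M$ is irreducible. It consists of the point $(0:1:0:0)$ and the affine conic $y^2-x^2=4$. We parametrize the conic by
\[
x=s-s^{-1},\qquad y=s+s^{-1},
\]
so that $p$ is the point $s=\lambda$. The birational transform of this curve is $N\sim2L-G=-K_{\widetilde M}$. Put
\[
Q=dL-2G\sim2N+(d-4)L .
\]
Then $Q\cdot N=0$, so $Q$ is nef. It is big, since $Q^2=d-4>0$. By Nakai's criterion, $aL-bG$ is ample whenever $b>0$ and $a/b>d/2$.

\smallskip
\noindent\textit{Claim:} Let $g\in A_{a,b}$, with $b>0$, be nonzero on the conic. Then $a/b\ge d/2$. If equality holds, then $\lambda^b=1$.

A monomial $x^iy^jz^lw^m$ of weight $a$ has $i+j\le k$, where $k=\lfloor a/d\rfloor$. So $g$ restricts to a Laurent polynomial in $s$ with exponents between $-k$ and $k$. It vanishes to order at least $b$ at $\lambda$. Hence $b\le2k\le2a/d$.

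If equality holds, then $a=dk$ and $b=2k$, and the restriction of $g$ is a nonzero multiple of $s^{-k}(s-\lambda)^{2k}$. The only monomial of weight $dk$ with $i+j=k$ is $y^k$. Therefore the coefficients of $s^k$ and $s^{-k}$ are equal, which says that $\lambda^{2k}=1$. This proves the claim.
\smallskip

Suppose that $A$ is finitely generated. Replacing the generators by their weighted homogeneous components, we may take them to be bihomogeneous. Assume that no generator gives equality in the claim. Then there is $\mu>d/2$ such that $a\ge\mu b$ for every generator that is nonzero on the conic. A bihomogeneous element that is nonzero on the conic must involve a monomial in these generators, so it satisfies the same inequality.

Now choose $a$ and $b$ with $d/2<a/b<\mu$. The class $aL-bG$ is ample, so some multiple of it has a section that does not vanish on $N$. This is a contradiction. Hence some generator has degree $b>0$ with $\lambda^b=1$. This proves the ``only if'' part and the last assertion.

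\smallskip
Conversely, let $\lambda$ be a root of unity. Choose $k>0$ such that $\lambda^{2k}=1$ and $dkL$ is Cartier. The restriction of $R_{dk}$ to the conic contains $y^j$ for $0\le j\le k$ and $xy^j$ for $0\le j\le k-2$. These $2k$ functions are linearly independent. So they span all Laurent polynomials with exponents between $-k$ and $k$ whose two extreme coefficients agree.

Thus some $g\in R_{dk}$ restricts to $s^{-k}(s-\lambda)^{2k}$. It contains the monomial $y^k$, so it does not vanish at $(0:1:0:0)$. Consequently $\sheaf_N(kQ)\cong\sheaf_N$. By Kawamata--Viehweg vanishing,
\[
H^1(\widetilde M,kQ-N)=H^1(\widetilde M,K_{\widetilde M}+kQ)=0 .
\]
Hence $kQ$ has a section with no zero on $N$. Since $Q\sim2N+(d-4)L$ and $L$ is semiample, the stable base locus of $Q$ is contained in $N$. So $Q$ is semiample.

By Zariski's theorem on semiample divisors~\cite{Zar}, the part of $A$ with degrees in the cone spanned by $L$ and $Q$ is finitely generated. For $(a,b)$ outside this cone we have $(aL-bG)\cdot N<0$. Then every element of $A_{a,b}$ is divisible in $A$ by $z-w^2\in A_{2,1}$. Adding this one element, we obtain a finite set of generators of $A$.
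\end{proof}

\begin{remark}
The extractions in Theorem~\ref{curves} are never log terminal. Indeed, since $Q$ is nef, $A_{a,b}\ne0$ implies $a\ge2b$, and $z-w^2$ gives equality. So the valuation defined by the weights has value $2$ on the exceptional divisor $E$. Its log discrepancy over $X$ is also $2$. As $K_Y=f^*K_X+E$, its log discrepancy over $Y$ is zero.
\end{remark}

\end{document}
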